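\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\def\Qp{\mathbb{Q}_p}\def\Zp{\mathbb{Z}_p}\def\Fp{\mathbb{F}_p}\def\Cp{\mathbb{C}_p}
\def\Qb{\breve{\mathbb{Q}}_p}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}\def\M{\mathcal{M}}\def\F{\mathcal{F}}\def\E{\mathcal{E}}
\def\G{\mathcal{G}}\def\B{\mathcal{B}}\def\Ap{\mathcal{A}}\def\Dom{\mathcal{D}}
\def\DD{\mathbb{D}}\def\U{\mathcal{U}}\def\al{\mathfrak{a}}\def\ph{\varphi}
\def\sG{\mathsf{G}}\def\sB{\mathsf{B}}\def\sT{\mathsf{T}}
\def\val{\operatorname{val}}\def\Lie{\operatorname{Lie}}
\def\Gr{\mathrm{Gr}}\def\GL{\mathrm{GL}}\def\HN{\mathrm{HN}}\def\Newt{\mathrm{Newt}}
\newtheorem{theo}{Theorem}\newtheorem*{theon}{Theorem}
\newtheorem{prop}{Proposition}\newtheorem{lemm}{Lemma}\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}\newtheorem{exem}{Example}\newtheorem{rema}{Remark}

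\title{Reduction theory for local shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a $p$-divisible group that is simple up to isogeny, Fargues showed that the locus where the $p$-torsion is semistable meets every Hecke orbit of the Rapoport--Zink space. We prove a reduction theorem for every moduli space of local shtukas with one leg over $\Qp$: the reductive group, the cocharacter and the isocrystal are arbitrary. It uses one level for each orbit of vertices of the Bruhat--Tits building. In the basic case we show that all these levels are needed, and we decide when the period map is quasi-finite on the semistable locus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Statement of the main theorem}

Let $G$ be a connected reductive group over $\Qp$, let $\mu$ be a geometric conjugacy class of cocharacters, not necessarily minuscule, and let $b\in B(G,\mu^{-1})$. The moduli space of local shtukas $\M_\infty$ is a $G(\Qp)$-torsor over the admissible period domain $\F^a$, through the period map $\pi_{dR}$. For a vertex $v$ of the reduced building of $G$, let $\M_v$ be the quotient of $\M_\infty$ by the stabilizer of $v$.

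A geometric point of $\M_v$ carries a Breuil--Kisin--Fargues module whose structure group is the parahoric at $v$. Its reduction modulo $p$ plays the part of the $p$-torsion of a $p$-divisible group. Let $\Dom_v\subset\M_v$ be the closed locus where the degrees of its parabolic reductions are bounded by the Newton point of $b$ (Definition~\ref{def:reduced}). If $b$ is basic, this is a semistable locus $\M_v^{ss}$, and it contains an open stable locus $\M_v^s$. We call $b$ \emph{superbasic} if it is basic and no $\sigma$-conjugate of it lies in a Levi factor of a proper parabolic $\Qp$-subgroup.

\begin{theon}[Theorem \ref{th:main}]
Let $\Sigma$ be a set of representatives for the finitely many $G(\Qp)$-orbits of vertices.
\begin{enumerate}
\item For every $(G,b,\mu)$,
$$\bigcup_{v\in\Sigma}\pi_{dR}(\Dom_v)=\F^a .$$
Moreover every compact subset of $\F^a$ lies in the image of a compact subset of $\coprod_{\Sigma}\Dom_v$.
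\item Let $b$ be basic. Then $\coprod_\Sigma\M_v^{ss}\to\F^a$ is quasi-finite if and only if $b$ is superbasic. In that case its geometric fibres have bounded cardinality.
\item Let $b$ be basic. Then $\coprod_\Sigma\M_v^{s}\to\F^a$ is an open immersion, and no other point of $\coprod_\Sigma\M_v^{ss}$ maps into its image. If $\mu$ is nontrivial in each $\Qp$-simple factor of $G^{ad}$, every $\M_v^s$ is nonempty, so that no vertex can be left out in \textup{(1)}.
\end{enumerate}
\end{theon}

Take $G=\GL_h$ and $\mu=(1^d,0^{h-d})$. There is one orbit of vertices, $\M_v$ is the generic fibre of a Rapoport--Zink space modulo $p^\Z$, and $\Dom_v$ is defined by the inequality of concave polygons
$$\HN(H[p])\leq\Newt(H_k)^\diamond .$$
The main theorem of Fargues \cite{F2} is the case where, in addition, $b$ is basic and $(d,h)=1$. For $p$-divisible groups we obtain the following statement, which has no hypothesis on the special fibre.

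\begin{theon}[Theorem \ref{th:pdiv}]
Let $K|\Qp$ be complete for a real valuation, with residue field $k$. Every $p$-divisible group $H$ over $\O_K$ is isogenous over $\O_K$ to a group $H'$ with $\HN(H'[p])\leq\Newt(H_k)^\diamond$.
\end{theon}

Part (3) shows that \emph{the literal analogue of Fargues' theorem, at a single level, is false as soon as $G(\Qp)$ is not transitive on vertices}, under the stated condition on $\mu$. For example, $\mathrm{GSp}_{2g}$ needs exactly $\lfloor g/2\rfloor+1$ levels.

\subsection*{Description of the sections}

\subsubsection*{Section \ref{s:bkf}}
A vector of the \'etale realization of a Breuil--Kisin--Fargues module has a degree on the Fargues--Fontaine curve. It also has a degree modulo $p$ in each lattice. We show that \emph{the first is the infimum of the second}, and that the infimum is attained when the vector has the largest degree allowed by the Newton polygon.

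\subsubsection*{Section \ref{s:building}}
The degrees modulo $p$, for all parahorics at once, are \emph{the derivatives of one concave function on the building}. We compute its slopes at infinity.

\subsubsection*{Section \ref{s:reduction}}
We subtract from this function a Finsler distance attached to the Newton point and prove that \emph{the difference attains its maximum}. This replaces the descent algorithm and the global argument of \cite{F2}, and gives surjectivity.

\subsubsection*{Section \ref{s:families}}
The concave function varies continuously, and the reduction theorem is \emph{uniform on compact subsets of a Newton stratum}.

\subsubsection*{Section \ref{s:basic}}
For basic $b$ we determine when the set of semistable vertices is finite. We then construct \emph{a stable point for each vertex}.

\subsubsection*{Section \ref{s:moduli}}
We deduce the main theorem.

\medskip

The semistable locus generalizes the domain of Gross and Hopkins \cite{GH}. It is defined through the filtrations of \cite{F1}. After \cite{F2}, the closest work is that of Shen \cite{Sh} on basic unitary spaces of signature $(1,n-1)$. Chen, Fargues and Shen \cite[\S7]{CFS} discuss reduction by integral stability conditions, available in certain PEL cases. The degree modulo $p$ that we use is the one of Levin and Wang-Erickson \cite{LW} and of Cornut and Peche Irissarry \cite{CP}. Attaching a convex subset of the building to a semistable flag goes back to van der Put and Voskuil \cite{PV}. Shram \cite{Shr} minimizes a norm along orbits to study cocompactness under the other group $J_b(\Qp)$; see also Mieda \cite{Mi}. Penalizing by a distance is the device of Ekeland \cite{Ek}, and we use products of points as in \cite{Gl}. The passage to general groups depends on a theorem of Ansch\"utz \cite{An}.

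\section{Degrees in Breuil--Kisin--Fargues modules}\label{s:bkf}

\subsection{Definitions}

Let $C|\Cp$ be complete and algebraically closed, with tilt $F$ and residue field $k$. Put
$$A=W(\O_F),\qquad \eta=[\epsilon]-1,\qquad \xi=\eta/\ph^{-1}(\eta),\qquad \tilde\xi=\ph(\xi).$$
A bar denotes reduction modulo $p$. We normalize the valuation of $F$ by $\val(\bar\eta)=1$. The valuation of a vector is the least valuation of its coordinates.

A Breuil--Kisin--Fargues module is a finite free $A$-module $M$ with an isomorphism $\ph^*M[1/\tilde\xi]\simeq M[1/\tilde\xi]$. Put $T=(M\otimes W(F))^{\ph=1}$. We use two known facts.
\begin{itemize}
\item[(F1)] One has $M[1/\eta]=T\otimes A[1/\eta]$. The functor $M\mapsto(T,\Xi=M\otimes B^+_{dR})$ is a tensor equivalence onto pairs made of a finite free $\Zp$-module $T$ and a $B_{dR}^+$-lattice $\Xi\subset T\otimes B_{dR}$. This is due to Fargues; see \cite[4.26, 4.28]{BMS} and \cite[14.1.1]{SW}.
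\item[(F2)] Let $\DD=M\otimes W(k)[1/p]$ and fix a section $k\to\O_C/p$. There is a $\ph$-equivariant isomorphism $M\otimes B^+_{cris}\simeq\DD\otimes B_{cris}^+$ lifting the identity of $\DD$ \cite[4.27]{BMS}. The modification $\E$ of the trivial bundle on the curve defined by $\Xi$ is the bundle attached to $\DD$ \cite[Lecture 14]{SW}. Its slopes are opposite to those of $\DD$, and $H^0(\E)=(\DD\otimes B^+_{cris})^{\ph=1}$ \cite{FF}.
\end{itemize}

Fix a finite-dimensional $\Qp$-vector space $V$ and a lattice $\Xi\subset V\otimes B_{dR}$. Each lattice $T\subset V$ gives a module $M_T$. The module $N=M_T[1/p]$ does not depend on $T$, and $M_T=N\cap(T\otimes W(F))$.

\begin{defi}
Let $0\neq w\in V$.
\begin{enumerate}
\item $\deg(w)$ is the largest integer $d$ with $\xi^{-d}w\in\Xi$.
\item For a subspace $Y\subset T/pT$ of dimension $r$, $\deg_T(Y)$ is the valuation of a generator of $\det Y$ in a basis of $\bigwedge^r(M_T/pM_T)$. If $w$ is primitive in $T$, we put $\deg_T(w)=\deg_T(\Fp\bar w)$.
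\end{enumerate}
\end{defi}

The pair $(\Zp,\xi^{-d}B_{dR}^+)$ corresponds to $\eta^{-d}A$. So (F1) gives $\eta^{-\deg(w)}w\in M_T$ whenever $w\in T$. Let $I(w)\subset A[1/p]$ be the ideal generated by the coordinates of this vector in $N$. We call $w$ \emph{unimodular} if $I(w)=A[1/p]$.

Replacing $\Xi$ by $\xi^d\Xi$ replaces $M_T$ by $\eta^dM_T$. This twist subtracts $d$ from $\deg(w)$, from $\deg_T(w)$ and from the slopes of $\E$. It does not change $I(w)$.

\subsection{The case of $p$-divisible groups}

A $p$-divisible group $H$ over $\O_C$ has a covariant Dieudonn\'e module $M=M_T$, where $T=T_p(H)$. It satisfies $M\subset\ph(M)\subset\tilde\xi^{-1}M$. Through $A/\tilde\xi\simeq\O_C$, the quotient $\ph(M)/M$ is functorially isomorphic to $\Lie H$ \cite[14.4.1, 17.5.2]{SW}. The polygon of $\E$ is the concave Newton polygon $\Newt(H_k)^\diamond$ of \cite{F2}.

\begin{lemm}\label{l:fargues}
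For $Y\subset T/pT$, the degree in the sense of \cite{F1} of the schematic closure of $Y$ in $H[p]$ is $\deg_T(Y)$.
\end{lemm}

\begin{proof}
Let $H'$ be the quotient of $H$ by this closure, with module $M'$. The required degree is the length of $\Lie H'/\Lie H$, normalized so that $\O_C/p$ has length $1$. By the snake lemma this module is the cokernel of $M'/M\to\ph(M'/M)$. Now $M'/M$ is the saturated submodule of $M/pM$ with generic fibre $Y\otimes F$. Its determinant is $a^{-1}\O_F\otimes\det Y$ with $\val(a)=\deg_T(Y)$. So the cokernel has length $(p-1)\deg_T(Y)$ for $\val$. Finally $A/(p,\tilde\xi)$ has length $p-1$ for $\val$.
\end{proof}

\subsection{Two key results}

\begin{prop}\label{p:inf}
Let $0\neq w\in V$.
\begin{enumerate}
\item If $w$ is primitive in $T$, then $\deg_T(w)\geq\deg(w)$. Equality implies that $w$ is unimodular.
\item For each $\varepsilon>0$ there is an open $\Zp$-submodule $\Lambda\subset V$ containing $w$ such that $\deg_T(w)\leq\deg(w)+\varepsilon$ for every lattice $T\subset\Lambda$ in which $w$ is primitive. If $w$ is unimodular, this also holds for $\varepsilon=0$.
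\end{enumerate}
\end{prop}

\begin{proof}
Twist so that $\deg(w)=0$. Then $w\in M_T$, so $\deg_T(w)\geq0$. Equality means that some coordinate of $w$ is a unit of $A$. This proves (1).

Put $I=I(w)$. Since $\ph(w)=w$ and $\tilde\xi^n\ph(N)\subset N$ for some $n$, we have $\tilde\xi^nI\subset\ph(I)$. Since $w\notin\xi\Xi$, the ideal $I$ is not contained in the maximal ideal $(\xi)$ of $A[1/p]$. Hence $\ph(I)+(\tilde\xi^n)=A[1/p]$. Multiplying by $I$ gives
\begin{equation}\label{e:phi}
I\subset\ph(I).
\end{equation}
The number $m=\inf\{\val(\bar a):a\in I\cap A\}$ is finite and nonnegative. By \eqref{e:phi} we have $m\geq pm$, so $m=0$.

There is therefore a linear form $\ell:N\to A[1/p]$ such that $a=\ell(w)$ lies in $A$ and $\val(\bar a)\leq\varepsilon$. If $w$ is unimodular, take $a=1$. Extend $\ell$ to $V\otimes W(F)[1/p]$ and put
$$\Lambda=\{u\in V:\ell(u)\in W(F)\}.$$
If $T\subset\Lambda$, then $\ell(M_T)\subset A[1/p]\cap W(F)=A$. So $a$ is an $A$-linear combination of the coordinates of $w$ in $M_T$, and $\deg_T(w)\leq\val(\bar a)$.
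\end{proof}

\begin{prop}\label{p:newton}
Let $s_{\max}$ be the largest slope of $\E$. Then $\deg(w)\leq s_{\max}$, and equality implies that $w$ is unimodular.
\end{prop}

\begin{proof}
Twist so that $\deg(w)=0$. By (F2), $w$ is a nonzero element of $H^0(\E)$, so $s_{\max}\geq0$. Suppose $s_{\max}=0$. Then $H^0(\E)=\DD^{\ph=1}$, so $w$ has nonzero image in $\DD$. Thus $I(w)\cap A$ contains an element $a$ with nonzero image in $W(k)$, and we may assume $p\nmid a$.

By \cite[2.4.1]{FF}, such an element is a unit times a finite product $\prod_i(p-[z_i])$ with $0<\val(z_i)<\infty$. For large $n$, no $z_j^{1/p^n}$ has the same valuation as any $z_i$. The elements $p-[z]$ generate maximal ideals of $A[1/p]$, and these are distinct for distinct values of $\val(z)$. So $a$ and $\ph^{-n}(a)$ generate the unit ideal. Both lie in $I(w)$ by \eqref{e:phi}.
\end{proof}

\section{The degree function on the building}\label{s:building}

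We refer to \cite{KP} for Bruhat--Tits theory. Unless otherwise stated, characters, representations and parabolic subgroups are defined over the ground field, $\Qp$ or $\Fp$.

Let $\B$ be the extended building of $G$. Its facets, alcoves and vertices are by definition the preimages of those of the reduced building. The apartment $\Ap(S)$ of a maximal split torus $S$ is an affine space under $X_*(S)_\R$, and for $\kappa\in X_*(S)$ the element $\kappa(p^{-1})$ acts on it as translation by $\kappa$. We identify $X_*(S)_\R$ with $X^*(S)_\R$ by a Weyl-invariant scalar product, compatibly for all $S$.

For a point or facet $x$, let $\G_x$ be the connected parahoric group scheme and $\sG_x$ the reductive quotient of its special fibre. The alcoves $\al$ with $x\in\bar\al$ correspond to the Borel subgroups $\sB_\al\subset\sG_x$. The cone of directions of $\bar\al$ at $x$ is spanned by the dominant characters of $\sB_\al$. The group $\sG_\al$ is the torus quotient of $\sB_\al$, and $X^*(\sG_\al)_\R=X^*(S)_\R$ when $\al\subset\Ap(S)$.

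\subsection{Period matrices}

Let $y\in\Gr_G(C)=G(B_{dR})/G(B^+_{dR})$. For each representation $V$ it gives a lattice $\Xi=y(V\otimes B_{dR}^+)$, hence a module $N_V$ and degrees. We write $\deg_y$ and $\deg_{T,y}$ when $y$ varies.

\begin{prop}
Let $\G$ be a parahoric model of $G$. There is $g\in\G(A[1/\eta])$ with $N_V=g(V\otimes A[1/p])$ for all $V$. It is unique up to right multiplication by $\G(A)$.
\end{prop}

\begin{proof}
By (F1), $V\mapsto N_V$ is a tensor functor. It is exact because representations of $G$ are semisimple. So it defines a $G$-torsor over $A[1/p]$, trivialized over $A[1/p\eta]$. Glue it to the trivial $\G$-torsor over $A[1/\eta]$. The result is a $\G$-torsor on the complement of the closed point of $\operatorname{Spec}A$. Every such torsor is trivial \cite[Theorem 1.1]{An}, and a section is an element $g$ as required. Uniqueness follows from $A[1/p]\cap A[1/\eta]=A$.
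\end{proof}

We call $g$ a \emph{period matrix} of $y$. It satisfies $M_T=g(T\otimes A)$ for every $\G$-stable lattice $T$. Conversely, by (F1), any $g\in\G(A[1/\eta])$ with $g^{-1}\ph(g)\in\G(A[1/\tilde\xi])$ is a period matrix of the point $gG(B_{dR}^+)$. We write $g_x$ for a period matrix in $\G_x$, and $\bar g_x$ for its image in $\sG_x(F)$.

\subsection{Concavity}

For an alcove $\al$, define a linear form on its space of directions by
$$\delta_\al(\chi)=-\val\chi(\bar g_\al),\qquad\chi\in X^*(\sG_\al).$$
Let $x\in\bar\al$, and let $w$ be a $\sB_\al$-eigenvector of weight $\chi$ in a representation of $\sG_x$. Then
\begin{equation}\label{e:delta}
\delta_\al(\chi)=\val(\bar g_x^{-1}w).
\end{equation}
Indeed the right side does not depend on the choice of $g_x$, and we may take $g_x=g_\al$. For $\chi\in X^*(G)$, the number $\delta_\al(\chi)$ is the degree $\deg_y(\chi)$ of a nonzero vector of the one-dimensional representation $\chi$.

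\begin{prop}
There is a continuous function $D_y:\B\to\R$, unique up to a constant, which is affine with linear part $\delta_\al$ on each alcove $\al$. It is concave along geodesics.
\end{prop}

\begin{proof}
Let $x\in\bar\al\cap\bar\al'$, with both alcoves in $\Ap(S)$. The two Borel subgroups contain the centralizer in $\sG_x$ of the reduction of $S$, which is a maximal torus. Let $\chi$ be a character of this torus that is dominant for $\sB_\al$, and let $w$ be as in \eqref{e:delta}. Take $g_x=g_{\al'}$. The component of weight $\chi$ of $\bar g_x^{-1}w$ is $\chi(\bar g_{\al'})^{-1}w$. Hence $\delta_\al(\chi)\leq\delta_{\al'}(\chi)$. By linearity this holds for every direction $\chi$ of $\bar\al$ at $x$.

By symmetry, $\delta_\al$ and $\delta_{\al'}$ agree on common directions. So the formula $x'\mapsto\delta_\al(x'-x)$, for $x,x'\in\bar\al$, defines a function near $x$. On an apartment through $x$, this function is the minimum of the $\delta_{\al'}(x'-x)$ over the alcoves $\al'$ of that apartment at $x$. It is therefore concave. These local functions differ by locally constant functions. They glue because $\B$ is contractible.
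\end{proof}

The function $D_y$ is unchanged when $C$ is enlarged. For $\gamma\in G(\Qp)$, the difference $D_{\gamma y}(\gamma x)-D_y(x)$ is constant.

\subsection{Reduced points}

Let $\nu$ be an orbit of the relative Weyl group in $X_*(S)_\R$. Put
$$h_\nu(\chi)=\max_{\nu'\in\nu}\langle\chi,\nu'\rangle,\qquad d_\nu(x,x')=h_\nu(x'-x),$$
the latter computed in any apartment through $x$ and $x'$. The function $h_\nu$ is subadditive, and it is linear on each Weyl chamber.

\begin{lemm}\label{l:finsler}
One has $d_\nu(x,x'')\leq d_\nu(x,x')+d_\nu(x',x'')$, and $d_\nu(x,\cdot)$ is convex.
\end{lemm}

\begin{proof}
Both statements hold inside an apartment. Let $\rho$ be the retraction onto an apartment, centred at an alcove $\al$. It maps a segment to a broken line whose pieces have the same type. So $d_\nu(\rho x,\rho x')\leq d_\nu(x,x')$, with equality if $x'\in\bar\al$. For the first statement, retract onto an apartment through $x$ and $x''$. For the second, retract onto an apartment containing the given segment, with $\bar\al$ containing its midpoint.
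\end{proof}

\begin{defi}\label{def:reduced}
A point $x\in\B$ is \emph{$\nu$-reduced} for $y$ if
$$\val(\bar g_x^{-1}w)\leq h_\nu(\chi)$$
for every Borel subgroup $\sB\subset\sG_x$ and every $\sB$-eigenvector $w$, of weight $\chi$, in a representation of $\sG_x$.
\end{defi}

This depends only on the facet of $x$. By \eqref{e:delta} and concavity it is equivalent to
\begin{equation}\label{e:reduced}
D_y(x')-D_y(x)\leq d_\nu(x,x')\quad\text{for all }x'\in\B .
\end{equation}
This is a closed condition on $x$. So \emph{every vertex of the facet of a $\nu$-reduced point is $\nu$-reduced.}

\begin{exem}\label{ex:gl}
Let $G=\GL(V)$, with the usual scalar product. For $T\subset T'\subset p^{-1}T$ we have $D_y(T')-D_y(T)=\deg_T(pT'/pT)$. Write $\nu=(\nu_1\geq\dots\geq\nu_h)$. Then $T$ is $\nu$-reduced if and only if $\deg_T(Y)\leq\nu_1+\dots+\nu_{\dim Y}$ for all $Y\subset T/pT$, with equality for $Y=T/pT$. For $T=T_p(H)$, Lemma \ref{l:fargues} shows that this means $\HN(H[p])\leq\nu$.
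\end{exem}

\subsection{Slopes at infinity}

By a maximal parabolic we mean a maximal proper one. For such a $P$, with unipotent radical $U_P$, let $\chi_P$ be the character of $P$ on $\det\Lie U_P$. Let $V_P$ be the irreducible representation generated by a $P$-eigenvector $w_P$ of weight $\chi_P$. The $\chi_P$ with $P$ containing a given minimal parabolic are positive multiples of the fundamental weights.

Let $S\subset P$ and fix $x_0\in\Ap(S)$. We say that a property holds for \emph{$P$-deep} alcoves of $\Ap(S)$ if it holds once $\langle\alpha,x-x_0\rangle$ is large enough, for all $x$ in the alcove and all roots $\alpha$ of $S$ in $U_P$.

\begin{prop}\label{p:lattices}
To the alcoves $\al\subset\Ap(S)$ one can attach lattices $T_\al\subset V_P$, independent of $y$, in which $w_P$ is primitive, such that:
\begin{enumerate}
\item $\delta_\al(\chi_P)=\deg_{T_\al}(w_P)$ for every $y$;
\item any open $\Zp$-submodule of $V_P$ containing $w_P$ contains $T_\al$ for $P$-deep $\al$.
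\end{enumerate}
\end{prop}

\begin{proof}
The $S$-weight $\chi_P$ has multiplicity one in $V_P$. For any other weight $\psi$, the difference $\chi_P-\psi$ is a nonempty sum of roots in $U_P$.

Start with a $\G_\al$-stable lattice $T$ in which $w_P$ is primitive. Take a composition series $(Y_j)$ of $T/pT$ for the special fibre of $\G_\al$. This group is solvable, so each factor has a single $S$-weight. Hence one factor $Y_j/Y_{j-1}$ is a line spanned by $\bar w_P$. Let $T_\al$ be $p^{-1}$ times the preimage of $Y_{j-1}$ in $T$. Then $w_P$ is primitive in $T_\al$, and its class in $T_\al/pT_\al$ is an eigenvector of the special fibre, of weight $\chi_P$. Since $M_{T_\al}=g_\al(T_\al\otimes A)$, this gives (1).

Make this choice for representatives of the finitely many $X_*(S)$-orbits of alcoves. Write every other alcove as $\al+\kappa$, and put $T_{\al+\kappa}=p^{\langle\chi_P,\kappa\rangle}\kappa(p^{-1})T_\al$. Property (1) is preserved. The lattice $T_\al$ is the sum of its weight components, and this operation multiplies the component of weight $\psi$ by $p^{\langle\chi_P-\psi,\kappa\rangle}$. This gives (2).
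\end{proof}

Proposition \ref{p:inf} now yields the following.

\begin{coro}\label{c:slopes}
For every alcove $\al\subset\Ap(S)$ one has $\delta_\al(\chi_P)\geq\deg(w_P)$, and equality implies that $w_P$ is unimodular. Given $\varepsilon>0$, one has $\delta_\al(\chi_P)\leq\deg(w_P)+\varepsilon$ for $P$-deep $\al$. If $w_P$ is unimodular, one may take $\varepsilon=0$.
\end{coro}

\section{The reduction theorem}\label{s:reduction}

\subsection{Existence of a maximum}

\begin{theo}\label{th:criterion}
Suppose that $\deg_y(\chi)=h_\nu(\chi)$ for all $\chi\in X^*(G)$. The following are equivalent:
\begin{enumerate}
\item some vertex is $\nu$-reduced for $y$;
\item for every maximal parabolic $P$ one has $\deg(w_P)\leq h_\nu(\chi_P)$, and $w_P$ is unimodular in case of equality;
\item for every $x_0\in\B$, the concave function $\Psi=D_y-d_\nu(x_0,\cdot)$ attains its maximum.
\end{enumerate}
\end{theo}

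We call $P$ \emph{critical} if $\deg(w_P)=h_\nu(\chi_P)$.

\begin{proof}
By the triangle inequality, a maximum of $\Psi$ satisfies \eqref{e:reduced}. So (3) implies (1).

Assume (1), and let $x$ be $\nu$-reduced. Given $P$, choose $S\subset P$ with $x\in\Ap(S)$. Choose an alcove $\al\subset\Ap(S)$ whose closure contains $x+t\chi_P$ for small $t\geq0$. Then $\deg(w_P)\leq\delta_\al(\chi_P)\leq h_\nu(\chi_P)$, and Corollary \ref{c:slopes} gives (2).

Assume (2). Among the parabolics $Q$ such that every maximal parabolic containing $Q$ is critical, choose a minimal one. The case $Q=G$ is allowed. Let $P_1,\dots,P_m$ be the maximal parabolics containing $Q$, and put $\lambda=\sum_j\chi_{P_j}$. Every root in the unipotent radical $U_Q$ is positive on $\lambda$.

Choose a Levi factor $L$ of $Q$ whose extended building $\B_L\subset\B$ contains $x_0$. Write $\B_L=\B'\times X^*(L)_\R$, where $\B'$ is the copy of the reduced building of $L$ through $x_0$. The space $X^*(L)_\R$ is spanned by $X^*(G)$ and the $\chi_{P_j}$. By hypothesis $\Psi$ is invariant under translation by $X^*(G)_\R$.

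\emph{Step 1: passage to $L$.} Let $\Omega\subset\B_L$ be bounded. For all large $t$ we claim:
\begin{equation}\label{e:flat}
\delta_\al(\chi_{P_j})=h_\nu(\chi_{P_j})\quad\text{for all $j$ and all alcoves $\al\subset\B_L$ with }\bar\al\cap(\Omega+t\lambda)\neq\emptyset .
\end{equation}
Indeed these alcoves lie in finitely many apartments of $L$ through $x_0$, which can be chosen independently of $t$. They are $P_j$-deep for large $t$, and $w_{P_j}$ is unimodular. So Corollary \ref{c:slopes} applies with $\varepsilon=0$.

For large $t$ and $x\in\Omega+t\lambda$, the roots in $U_Q$ are positive on $x-x_0$. This vector and its small translates by $X^*(L)_\R$ are then dominant for one minimal parabolic contained in $Q$. So the derivative of $d_\nu(x_0,\cdot)$ at $x$ along $\chi_{P_j}$ is also $h_\nu(\chi_{P_j})$. Thus $\Psi$ has zero derivative along $X^*(L)_\R$ at every point of $\Omega+t\lambda$. It follows that
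$$\Psi_L(x)=\Psi(x+t\lambda),\qquad t\gg0,$$
is a well-defined continuous concave function on $\B_L$, invariant under $X^*(L)_\R$.

\emph{Step 2: properness on $\B'$.} A geodesic ray of $\B'$ starting at $x_0$ lies in some $\Ap(S)$ with $S\subset L$. Choose a minimal parabolic $P_0$ with $S\subset P_0\subset Q$ such that the direction of the ray is dominant for $P_0\cap L$. Modulo $X^*(L)_\R$, this direction is a nonempty sum
$$\lambda'=\sum_Pc_P\chi_P,\qquad c_P>0,$$
over maximal parabolics $P$ containing $P_0$ but not $Q$. None of these is critical, since otherwise $P\cap Q$ would contradict the minimality of $Q$.

For $s,t\geq0$ we have
$$d_\nu(x_0,x_0+s\lambda'+t\lambda)=s\sum_Pc_Ph_\nu(\chi_P)+t\,h_\nu(\lambda).$$
For large $s$, uniformly in $t\geq0$, the alcoves of $\Ap(S)$ at $x_0+s\lambda'+t\lambda$ are $P$-deep for each $P$ in the sum. By Corollary \ref{c:slopes}, the derivative in $s$ of $\Psi(x_0+s\lambda'+t\lambda)$ is then at most a negative constant. So $\Psi_L$ tends to $-\infty$ along the ray.

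The set $\{\Psi_L\geq\Psi_L(x_0)\}$ is closed and convex in the proper metric space $\B'$, and it contains no ray from $x_0$. It is therefore bounded. Choose a closed ball $\mathbf B\subset\B'$ with centre $x_0$ containing this set in its interior. Let $\Omega$ be a bounded neighbourhood of $\mathbf B+[0,2]\lambda$ in $\B_L$. For every large $t$ we have \eqref{e:flat} and
\begin{equation}\label{e:sphere}
\Psi<\Psi(x_0+t\lambda)\quad\text{on }\partial\mathbf B+t\lambda .
\end{equation}

\emph{Step 3: return to $G$.} Fix such a $t$, and let $x$ maximize $\Psi$ on $\mathbf B+t\lambda$. By \eqref{e:sphere} and \eqref{e:flat}, $x$ is a local maximum on $\B_L$. By concavity it is a global maximum on $\B_L$.

Each $U_Q(\Qp)$-orbit in $\B$ meets $\B_L$ exactly once. So an alcove of $\B$ at $x$ is the image of an alcove of $\B_L$ under an element of $U_Q(\Qp)$, and this element fixes $x$. A point $x'\in\B$ near $x$ can thus be written $x'=ux''$, with $x''\in\B_L$ near $x$ and $u\in U_Q(\Qp)$ fixing $x$.

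For $s\geq1$ the roots in $U_Q$ are positive on $x''+s\lambda-x$, so $u$ fixes $x''+s\lambda$. By \eqref{e:flat}, the concave function $s\mapsto\Psi(u(x''+s\lambda))$ is constant on $[1,2]$. Therefore
$$\Psi(x')\leq\Psi(x''+\lambda)\leq\Psi(x).$$
So $x$ is a local maximum on $\B$, and hence a global one.
\end{proof}

\begin{rema}\label{r:robust}
Once $\mathbf B$, $\Omega$ and $t$ are fixed, Step 3 uses only the hypothesis on $X^*(G)$ and the conditions \eqref{e:flat} and \eqref{e:sphere}. Any other point of $\Gr_G$ satisfying them has a $\nu$-reduced point in $\mathbf B+t\lambda$.
\end{rema}

\subsection{The Newton bound}

Let $\E_y$ be the modification of the trivial $G$-bundle on the curve defined by $y$. Let $b\in B(G)$ have Newton point $\nu_b$. Take a minimal parabolic $P_0\supset S$ and the representative of $-\nu_b$ that is dominant for a geometric Borel subgroup of $P_0$. Pairing with $X^*(P_0)$ makes it a dominant element of $X_*(S)_\R$. Let $\nu(b)$ be its Weyl orbit. If $V$ is generated by a $P_0$-eigenvector of weight $\chi$, then $h_{\nu(b)}(\chi)$ is the largest slope of the vector bundle $\E_b(V)$.

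\begin{theo}\label{th:reduction}
If $\E_y\simeq\E_b$, the conditions of Theorem \ref{th:criterion} hold for $\nu=\nu(b)$. In particular $y$ has a $\nu(b)$-reduced vertex.
\end{theo}

\begin{proof}
For $\chi\in X^*(G)$, both $\deg_y(\chi)$ and $h_{\nu(b)}(\chi)$ are the degree of $\E_b(\chi)$. Condition (2) is Proposition \ref{p:newton} applied to $w_P\in V_P$.
\end{proof}

\begin{theo}\label{th:pdiv}
Let $K|\Qp$ be complete for a real valuation, with residue field $k$. Every $p$-divisible group $H$ over $\O_K$ is isogenous over $\O_K$ to a group $H'$ with $\HN(H'[p])\leq\Newt(H_k)^\diamond$.
\end{theo}

\begin{proof}
Take $C=\widehat{\overline K}$, $G=\GL(V_p(H))$, $\nu=\Newt(H_k)^\diamond$ and $x_0=T_p(H)$. The Galois group fixes $x_0$. It preserves $D_y$, by Example \ref{ex:gl} and Lemma \ref{l:fargues}. So it preserves the set of maxima of $\Psi$. This set is closed and convex, and it is nonempty by Theorem \ref{th:reduction}.

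Its point nearest to $x_0$ is therefore a Galois-invariant norm on $V_p(H)$. A large ball for this norm is a Galois-stable lattice $T'\supset T_p(H)$, and it is $\nu$-reduced. Let $H'$ be the quotient of $H$ by the schematic closure of $T'/T_p(H)$, and apply Example \ref{ex:gl}.
\end{proof}

\begin{rema}
No smaller polygon depending only on the isogeny class of $H_k$ would do. For a product of groups with isoclinic special fibres, the renormalized polygon $\HN(H)$ of \cite{F2} equals $\Newt(H_k)^\diamond$. By \cite[\S1]{F2} it lies below $\HN(H'[p])$ for every isogenous $H'$.
\end{rema}

\section{Variation in families}\label{s:families}

All diamonds are now taken over $\Cp$. Topological terms refer to their Berkovich spaces, that is, their maximal Hausdorff quotients \cite[\S13]{Sc}. Let $\Gr^\mu\subset\Gr_G$ be the Schubert cell of $\mu(\xi)^{-1}$. Its closure $\Gr^{\leq\mu}$ is compact \cite[19.2.4]{SW}. The function $D_y$ depends only on the point underlying $y$.

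\subsection{Continuity}\label{ss:ultra}

Let $y_i\in\Gr^{\leq\mu}(C_i)$ be a family of points, and let $\U$ be an ultrafilter on the index set. Put $R^+=\prod_i\O_{F_i}$ and $R=R^+[1/\bar\eta]$, so that $W(R^+)=\prod_iA_i$. Let $F$ be the quotient of $R$ by the elements whose valuation tends to infinity along $\U$. It is an algebraically closed field, complete for $\lim_\U\val$, and it is the tilt of a field $C|\Cp$.

For a lattice $T$ in a representation, (F1) gives an integer $n$, depending only on $T$ and $\mu$, with
$$\eta^nT\otimes A_i\subset M_{T,y_i}\subset\eta^{-n}T\otimes A_i .$$
Since $\ph(\eta)=\tilde\xi\eta$ and $\tilde\xi$ is a prime not dividing $\eta$, the Frobenius matrices of the $M_{T,y_i}$ and their inverses have poles of order at most $n$ along $\tilde\xi$. So $M_T^*=\prod_iM_{T,y_i}$ is a free $W(R^+)$-module with a Frobenius after inverting $\tilde\xi$. The module $M_T^*[1/p]$ does not depend on $T$.

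Apply this to a closed embedding $\G\subset\GL(T)$ of a parahoric. The period matrices of the $y_i$ then form an element $g\in\G(W(R^+)[1/\eta])$. It defines a morphism $\operatorname{Spa}(R,R^+)\to\Gr_G$ with value $y_i$ at $F_i$. Its value $y$ at $F$ lies over the limit of the $y_i$ along $\U$, because $F$ is the limit of the $F_i$ in the Berkovich spectrum of $R$. The image of $g$ is a period matrix of $y$. Consequently $M_{T,y}=M_T^*\otimes A$ for every lattice $T$ in every representation: the two modules agree after inverting $p$ and after inverting $\eta$.

Taking $\G=\G_\al$ gives $\delta_{\al,y}=\lim_\U\delta_{\al,y_i}$. This holds for every family and every ultrafilter, which proves:

\begin{prop}\label{p:continuous}
For each alcove $\al$, the map $y\mapsto\delta_{\al,y}$ is continuous on $\Gr^{\leq\mu}$. In particular, the set of $y$ for which a given vertex is $\nu$-reduced is closed.
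\end{prop}

\subsection{Uniformity along a Newton stratum}

Continuity alone does not preserve the equalities \eqref{e:flat}. The next lemma preserves them inside a Newton stratum.

\begin{lemm}\label{l:rigid}
In the situation of \S\ref{ss:ultra}, assume that $\E_y$ and all the $\E_{y_i}$ have class $b$. Let $0\neq w\in V$ be such that $\deg_y(w)$ is the largest slope of $\E_b(V)$. There is an open submodule $\Lambda\subset V$ containing $w$ with the following property. For each lattice $T\subset\Lambda$ in which $w$ is primitive, $\deg_{T,y_i}(w)=\deg_y(w)$ for $\U$-almost all $i$.
\end{lemm}

\begin{proof}
Twist so that $\deg_y(w)=0$. Let $F^+\subset\O_F$ be the image of $R^+$. It is the preimage of a valuation ring $k^+$ of $k$, whose residue field is the ultraproduct of the $k_i$. Put
$$A^+=W(F^+),\qquad M_T^+=M_T^*\otimes A^+,\qquad N^+=M_T^+[1/p],\qquad\DD^+=N^+\otimes W(k^+)[1/p].$$

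The isocrystal $\DD^+$ over $k^+$ has generic fibre $\DD$. Its special fibre is the fibre at $\U$ of an isocrystal over $\prod_ik_i$. The Newton strata of the latter are constructible \cite[2.3.1]{Ka}, hence open, and the points $\operatorname{Spec}k_i$ are dense. So both fibres of $\DD^+$ have the polygon prescribed by $b$. By semicontinuity all its fibres do.

An isocrystal with constant Newton polygon over a perfect $\overline{\mathbb F}_p$-algebra is a twist of a constant one by a pro-\'etale torsor \cite[Theorem I.2.1]{FS}. Since $k^+$ is strictly henselian, $\DD^+$ is constant. So every nonzero vector of $\DD^{\ph=1}$ lies in $\DD^+$, and its coordinates there generate the unit ideal.

By Proposition \ref{p:newton}, $w$ is unimodular in $N$, and the last sentence applies to its image in $\DD$. The kernel $\mathfrak n$ of $A[1/p]\to W(k)[1/p]$ is an ideal of $A^+[1/p]$, with quotient $W(k^+)[1/p]$. Hence $w\in N^+$. The ideal of $A^+[1/p]$ generated by its coordinates contains $\mathfrak nI(w)=\mathfrak n$, and it is the unit ideal modulo $\mathfrak n$. So there is a linear form $\ell:N^+\to A^+[1/p]$ with $\ell(w)=1$.

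Put $\Lambda=\{u\in V:\ell(u)\in W(F)\}$, and let $w\in T\subset\Lambda$. Since $A^+[1/p]\cap W(F)=A^+$, we have $w\in M_T^+$ and $\ell(M_T^+)\subset A^+$. So the coordinates of $\bar w$ lie in $F^+$, and one of them is a unit. The same then holds in $\O_{F_i}$ for $\U$-almost all $i$.
\end{proof}

\begin{theo}\label{th:uniform}
Let $Z\subset\Gr^{\leq\mu}$ be a compact set on which $\E_y$ has class $b$. There is a finite set of vertices which contains a $\nu(b)$-reduced vertex for each $y\in Z$.
\end{theo}

\begin{proof}
Fix $x_0\in\B$. If the statement fails, there are points $y_i\in Z$, for $i\geq1$, with no reduced point within distance $i$ of $x_0$. Take a nonprincipal ultrafilter $\U$, and let $y\in Z$ be the limit constructed in \S\ref{ss:ultra}.

Carry out Steps 1 and 2 of the proof of Theorem \ref{th:criterion} for $y$. Lemma \ref{l:rigid} applies to each $w_{P_j}$ and gives a module $\Lambda_j$. Choose $t$ so large that the finitely many lattices $T_\al\subset V_{P_j}$ relevant to \eqref{e:flat} lie in $\Lambda_j$. This is possible by Proposition \ref{p:lattices}. Then \eqref{e:flat} holds for $\U$-almost all $y_i$. So does \eqref{e:sphere}, by Proposition \ref{p:continuous}. By Remark \ref{r:robust}, these $y_i$ have a reduced point in the fixed bounded set $\mathbf B+t\lambda$. This is a contradiction.
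\end{proof}

\section{Study of the basic case}\label{s:basic}

In this section \emph{$b$ is the basic element of $B(G,\mu^{-1})$} and $\nu=\nu(b)$. Then $\nu$ is central and $h_\nu(\chi_P)=0$ for all $P$. For any $y\in\Gr^{\leq\mu}$, basic or not, the function $\Psi_y=D_y-d_\nu(x_0,\cdot)$ descends to the reduced building. By \eqref{e:reduced}, the reduced points are its maxima.

\begin{defi}
A vertex is \emph{semistable} for $y$ if it is a maximum of $\Psi_y$. It is \emph{stable} if it is the only maximum on the reduced building.
\end{defi}

Stability means that the inequality of Definition \ref{def:reduced} is strict whenever $\chi\notin X^*(G)_\R$. By Proposition \ref{p:continuous} it is an open condition on $y$.

\subsection{Finiteness of the set of semistable vertices}

\begin{lemm}\label{l:finite}
Suppose that $y$ has a semistable vertex. Then it has finitely many if and only if no maximal parabolic is critical.
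\end{lemm}

\begin{proof}
If none is critical, then $Q=G$ in the proof of Theorem \ref{th:criterion}, and Step 2 shows that the set of maxima is bounded. If $P$ is critical, Corollary \ref{c:slopes} shows that $\Psi_y$ is nondecreasing along the ray $x+t\chi_P$. If $x$ is a maximum, the whole ray consists of maxima.
\end{proof}

\begin{prop}\label{p:superbasic}
If $b$ is superbasic, the number of semistable vertices of $y\in\Gr^{\leq\mu}$ is bounded independently of $y$. Otherwise some $y\in\Gr^{\leq\mu}$ with $\E_y\simeq\E_b$ has infinitely many.
\end{prop}

\begin{proof}
We use that basic classes are classified by their Kottwitz invariants \cite{Ko}.

Suppose that $P=LU_P$ is critical for some $y\in\Gr^{\leq\mu}$. By the Iwasawa decomposition, $y=u\mu'(\xi)^{-1}G(B_{dR}^+)$, where $\mu'$ is a geometric cocharacter of $L$ and $u\in P(B_{dR})$ is unipotent. Then $\langle\chi_P,\mu'\rangle=\deg(w_P)=0$, and $\mu'$ and $\mu$ have the same class in $\pi_1(G)$. So the basic element of $B(L,\mu'^{-1})$ has Newton point central in $G$, and it has the same Kottwitz invariant in $G$ as $b$. It is therefore $\sigma$-conjugate to $b$, and $b$ is not superbasic.

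Now let $b$ be superbasic and fix a vertex $v$. The set of $y$ for which $v$ is semistable is compact. By Lemma \ref{l:finite} it is covered by the increasing open sets
$$\{y:\Psi_y<\Psi_y(v)\text{ on the sphere of radius $r$ about }v\},\qquad r>0 .$$
So one radius works for all these $y$. There are finitely many orbits of vertices, and the bound follows.

Finally suppose that $b\in L(\Qb)$, where $L$ is a Levi factor of a maximal parabolic $P$. Choose a geometric Borel subgroup of $P$ and a maximal torus of it in $L$, and take $\mu$ dominant. The character $\chi_P$ vanishes on the simple coroots of $L$. The other simple coroots form one Galois orbit, so $\chi_P$ takes a single value $n>0$ on them.

The Kottwitz invariant $\kappa_L(b)$ pairs to zero with $\chi_P$, because $\nu_b$ is central. Also $\kappa_L(b)+\mu$ lies in the image of the coroot lattice of $G$. Hence $\langle\chi_P,\mu\rangle\in n\Z$. Consider the representation of the dual group with highest weight $\mu$. One passes from its highest to its lowest weight, through weights, by subtracting simple coroots. Along the way the value of $\chi_P$ goes from nonnegative to nonpositive in steps of $0$ or $n$. So some weight $\mu'$ has $\langle\chi_P,\mu'\rangle=0$.

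The cell $\Gr_L^{\mu'}$ contains a point that is basic for $L$ \cite[\S6]{Vi}. Its image $y$ lies in $\Gr^{\leq\mu}$, and $\E_y\simeq\E_b$ as above. The parabolic $P$ is critical for $y$. Theorem \ref{th:reduction} and Lemma \ref{l:finite} conclude.
\end{proof}

\subsection{Every vertex is stable somewhere}

In this subsection \emph{$\mu$ is nontrivial in each $\Qp$-simple factor of $G^{ad}$}. Fix a vertex $v$, and put $\G=\G_v$ and $\sG=\sG_v$. Say that $e\in G(A[1/p\xi])$ has \emph{type $\mu$} if it lies in $G(B^+_{dR})\mu(\xi)^{-1}G(B^+_{dR})$. Multiplication by $G(A[1/p])$ on either side preserves the type. By smoothness, an $\O_F$-point of the reductive quotient of a parahoric lifts to an $A$-point of the parahoric.

\begin{lemm}\label{l:spread}
There is $e\in\G(A[1/\xi])$ of type $\mu$ whose image in each $\Fp$-simple factor $\mathsf H$ of $\sG^{ad}$ lies outside $\mathsf H(\O_F)$.
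\end{lemm}

\begin{proof}
Let $\mathcal I$ be the Iwahori group scheme of an alcove at $v$. We work over $\Qb$, where $G$ is quasi-split. Let $\breve S$ be a maximal split torus whose apartment contains the alcove of $\mathcal I$. Its centralizer $Z$ is a maximal torus. For $e\in\mathcal I(A[1/\xi])$, let $\beta(e)\in X_*(\breve S)_\R$ be the valuation of its image in the reductive quotient of the special fibre. Each wall $s$ of the alcove gives a parahoric $\mathcal P_s$. Its reductive quotient has semisimple rank one, with positive root $\alpha_s$.

Represent $\mu$ by a cocharacter of $Z$ that is dominant for a Borel subgroup over $\Qb$. Let $E\subset C$ be a finite Galois extension of $\Qb$ splitting $Z$, with uniformizer $\pi$. The element $\xi_E=\pi-[\pi^\flat]$ of $A\otimes_{\breve{\Z}_p}\O_E$ has norm $\xi$ up to a unit. Its image in $B_{dR}^+$ is a uniformizer, and the images of its other conjugates are units.

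The norm of $\mu$ is a morphism $\operatorname{Res}_{E/\Qb}\mathbb G_m\to Z$, and it extends to the connected N\'eron models. Its value at $\xi_E^{-1}$ is an element $e\in\mathcal I(A[1/\xi])$ of type $\mu$. Evaluating characters shows that $\beta(e)$ is a nonzero multiple of the inertial average of $\mu$. Since $\mu$ is dominant, each $\Qb$-simple factor in which $\mu$ is nontrivial has a wall $s$ with $\alpha_s(\beta(e))\neq0$.

Let $s$ be any wall with $\alpha_s(\beta(e))\neq0$. In the reductive quotient of $\mathcal P_s$, the image of $e$ is a central element times the image of a matrix
$$\begin{pmatrix}a&*\\0&a^{-1}\end{pmatrix}\in\mathrm{SL}_2(F),\qquad\val(a)\neq0 .$$
Its double coset under $\mathrm{SL}_2(\O_F)$ depends only on the least valuation $-m<0$ of its entries. So this double coset contains upper triangular matrices whose first entry has any rational valuation in $[-m,m]$.

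The scheme $\mathcal I$ is the dilatation of $\mathcal P_s$ along the preimage of the Borel subgroup. Multiplying $e$ on both sides by elements of $\mathcal P_s(A)$, we can therefore stay in $\mathcal I(A[1/\xi])$ and change $\beta(e)$ into $\beta(e)+r\alpha_s^\vee$, for infinitely many $r$. For all but finitely many $r$, the nonzero values $\alpha_{s'}(\beta(e))$ stay nonzero, and the values at the neighbours $s'$ of $s$ in the affine Dynkin diagram become nonzero.

Repeating this, we get $\alpha_s(\beta(e))\neq0$ for all walls of every $\Qb$-simple factor in which $\mu$ is nontrivial. By the assumption on $\mu$, every Frobenius orbit of walls contains such a wall. The simple roots of $\sG$ are the $\alpha_s$ for the walls through $v$. So each $\mathsf H$ has a simple root that is nonzero on $\beta(e)$, and the image of $e$ in $\mathsf H(F)$ is not integral.
\end{proof}

\begin{prop}\label{p:stable}
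There is $y\in\Gr^\mu$ with $\E_y\simeq\E_b$ for which $v$ is stable.
\end{prop}

\begin{proof}
The basic Newton stratum is dense in $\Gr^\mu$ \cite[Theorem 1.1 and \S6]{Vi}, and stability is open. So it is enough to find any $y\in\Gr^\mu$ for which $v$ is stable.

Let $\sT\subset\sG$ be a Coxeter torus. Let $\sigma$ be the Frobenius acting on the real span $X$ of the geometric cocharacters of its image $\sT_{ad}$ in $\sG^{ad}$. By \cite[\S7]{Sp}, $\sigma$ has no nonzero fixed vector. Moreover, on the part of $X$ belonging to an $\Fp$-simple factor, $\sigma$ has a simple complex eigenvalue whose eigenline lies in no root hyperplane. The case of a Weil restriction follows at once from the absolutely simple case.

Take $e$ as in Lemma \ref{l:spread}. By the Cartan decomposition we may multiply $e$ on both sides by elements of $\G(A)$ so that $\bar e\in\sT(F)$. The valuation $\tau_0\in X$ of $\bar e$ is nonzero in each $\Fp$-simple factor, and we may replace it by any Weyl conjugate.

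In each such factor, the projection onto the above eigenline is nonzero on every geometrically simple factor, since $\sigma$ permutes these transitively. The span of the differences of the Weyl conjugates of $\tau_0$ contains one of them. We can therefore arrange that all these projections of $\tau_0$ are nonzero. Then no root vanishes on $Y=\R[\sigma]\tau_0$.

By Lang's theorem there is $g\in\G(W(F))$ with $g^{-1}\ph(g)=\ph(e)$. Applying Lang's theorem to $\sT$ as well, and multiplying $g$ on the left by an element of $\G(\Zp)$, we may assume $\bar g\in\sT(F)$. By (F1), applied in a faithful representation, $g\in\G(A[1/\eta])$. So $g$ is a period matrix of a point $y$. We have $g=\ph^{-1}(g)e$ and $\ph^{-1}(g)\in G(B_{dR}^+)$, so $y\in\Gr^\mu$. The valuation $\tau\in X$ of $\bar g$ satisfies $(p\sigma-1)\tau=p\sigma\tau_0$. Hence $\R[\sigma]\tau=Y$.

As $v$ is a vertex, $X^*(\sG)_\R=X^*(G)_\R$. So it remains to show that $\val(\bar g^{-1}w)<0$ whenever $w$ is an $\Fp$-rational Borel eigenvector of nonzero weight in a representation of $\sG^{ad}$. Suppose not. Then $\langle\psi,\tau\rangle\leq0$ for all $\sT_{ad}$-weights $\psi$ occurring in $w$. These weights form a $\sigma$-stable set, and each $\sigma$-orbit sums to zero. So they all vanish on $Y$.

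No root is then trivial on the largest subtorus of $\sT_{ad}$ fixing $w$, so the centralizer of this subtorus is $\sT_{ad}$. The subtorus lies in the parabolic stabilizing the line of $w$. Therefore so does $\sT_{ad}$. It acts on that line by a nontrivial character defined over $\Fp$. This is impossible, since $\sigma$ has no nonzero fixed vector.
\end{proof}

\section{Application to moduli spaces of local shtukas}\label{s:moduli}

\subsection{The main theorem}

Let $b\in B(G,\mu^{-1})$ be arbitrary again. The diamond $\M_\infty$ classifies points $y\in\Gr^{\leq\mu}$ together with an isomorphism $\E_y\simeq\E_b$. It has a $G(\Qp)$-equivariant projection $\pi_{HT}$ to $\Gr^{\leq\mu}$, and $\pi_{dR}:\M_\infty\to\F^a$ is a pro-\'etale $G(\Qp)$-torsor \cite[Lecture 23]{SW}. The stabilizer $\Gamma_v\subset G(\Qp)$ of a vertex is open, so $\M_v=\Gamma_v\backslash\M_\infty$ is \'etale over $\F^a$.

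Let $\Dom_v\subset\M_v$ be the image of the $\Gamma_v$-stable closed set
$$\widetilde\Dom_v=\{z\in\M_\infty:v\text{ is $\nu(b)$-reduced for }\pi_{HT}(z)\}.$$
For basic $b$ we write $\M_v^{ss}=\Dom_v$, and we define the open subspace $\M_v^s$ in the same way using stability.

\begin{theo}\label{th:main}
Let $\Sigma$ be a set of representatives for the $G(\Qp)$-orbits of vertices.
\begin{enumerate}
\item The map $\coprod_\Sigma\Dom_v\to\F^a$ is surjective. Every compact subset of $\F^a$ lies in the image of a compact set.
\item For basic $b$, this map is quasi-finite if and only if $b$ is superbasic. Its geometric fibres then have bounded cardinality.
\item For basic $b$, the map $\coprod_\Sigma\M_v^s\to\F^a$ is an open immersion, and no other point of $\coprod_\Sigma\M_v^{ss}$ maps into its image. Every $\M_v^s$ is nonempty if $\mu$ is nontrivial in each $\Qp$-simple factor of $G^{ad}$.
\end{enumerate}
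\end{theo}

\begin{proof}
Lift a geometric point of $\F^a$ to $z\in\M_\infty(C)$, and put $y=\pi_{HT}(z)$. The map $\Gamma_v\gamma z\mapsto\gamma^{-1}v$ is a bijection from the fibre of $\coprod_\Sigma\M_v$ onto the set of all vertices. The points of the $\Dom_v$ correspond to the $\nu(b)$-reduced vertices of $y$, and those of the $\M_v^s$ to its stable vertices.

Surjectivity is now Theorem \ref{th:reduction}, and (2) is Proposition \ref{p:superbasic}. A stable vertex is the only semistable one. So the map in (3) is \'etale and injective on geometric points, hence an open immersion, and no other semistable point lies over its image. Nonemptiness is Proposition \ref{p:stable}.

Finally, a compact subset of $\F^a$ is contained in a quasi-compact open subdiamond. It therefore lies in the image of a compact set $Z\subset\M_\infty$. By Theorem \ref{th:uniform} applied to $\pi_{HT}(Z)$, finitely many sets $\gamma\widetilde\Dom_v$, with $v\in\Sigma$ and $\gamma\in G(\Qp)$, cover $Z$. The images of the corresponding sets $\gamma^{-1}Z\cap\widetilde\Dom_v$ form the required compact set.
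\end{proof}

\begin{coro}
Let $b$ be basic, let $\mu$ be nontrivial in each $\Qp$-simple factor of $G^{ad}$, and let $v$ be a vertex. Then $\pi_{dR}(\M_v^{ss})=\F^a$ if and only if $G(\Qp)$ acts transitively on vertices.
\end{coro}

\begin{exem}
Transitivity holds for products of groups $\GL_n(\Delta)$, with $\Delta$ a finite-dimensional division algebra over $\Qp$. So one level suffices for these groups, for every $\mu$. For $\GL_h$ and $\mu=(1^d,0^{h-d})$, the basic element is superbasic exactly when $(d,h)=1$. Thus the coprimality hypothesis of \cite{F2} is necessary for quasi-finiteness.
\end{exem}

\begin{exem}
The group $\mathrm{GSp}_{2g}(\Qp)$ has $\lfloor g/2\rfloor+1$ orbits of vertices. Let $g\geq2$, and take a basic point for which a non-hyperspecial vertex is stable. It gives a principally polarized $p$-divisible group of height $2g$ with supersingular special fibre. No principally polarized group in its Hecke orbit has semistable $p$-torsion.
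\end{exem}

\subsection{Perspectives}

Two questions are left open. We prove that $\Dom_v$ is closed, but not that it is an analytic domain in a general local Shimura variety. The bound in Theorem \ref{th:main}(2) comes from compactness and is not explicit.

\end{document}
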